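# Effective signatures for syntax and operational semantics from the product of all models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lafont's theorem that an operational signature has an initial model whenever its underlying signatures for syntax do. The initial model is the least submodel of the product of all models, and one identity about substitution shows that this submodel is small. The same argument proves the effectivity of algebraic 2-signatures and of presentable signatures, and removes a hypothesis on equations.

## 1 Introduction

### 1.1 Summary

This paper concerns the specification of languages with variable binding by Initial Semantics. In this approach a *signature* determines a category of *models*, and the language it specifies is the initial model. The signature is *effective* when there is one.

Lafont's thesis [Laf19] describes a language by a monad of terms, two state functors, and a module of reductions between states. Its main theorem (Theorem 207) says that an operational signature is effective whenever its signatures for the monad and the state functors are. Theorem 150 is the version without state functors.

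Our proof has three steps.

1. Form the product of all models. Every required law holds in it, coordinate by coordinate.
2. Take its least submodel. The projections map it to every model, and they are the only such morphisms, since two morphisms agree on a submodel.
3. Check that this submodel is small.

The first two steps are classical. The third is not automatic: closing under substitution brings into a context $Y$ elements from all contexts $X$, and these contexts do not form a small set. We observe that every such element is also obtained by applying a rule in the context $Y$ itself and then substituting only for its fresh variables.

The resulting Lemma 8 yields all the following statements.

| Statement in [Laf19] | Ingredients of the proof there | Here |
|---|---|---|
| Theorems 150 and 207 (reduction rules) | normalization of rules, vertical algebras, the fibration of models over syntaxes, colimits in slices of module categories, finitarity, Adámek's theorem | Theorem 6 |
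| Theorem 107 (monads with equations) | the initiality theorem of [HM07], quotients of monads and of models, preservation of epimorphisms | Theorem 12 |
| Proposition 218 (state functors) | free algebras for equational systems [FH09] | Theorem 12 |
| Theorem 57 (presentable signatures) | as for Theorem 107 | Corollary 14 |

Our proofs start from the definitions. They invoke no earlier theorem and do not use the axiom of choice. They also show that the "niceness" hypothesis on equations in Theorem 107 can be dropped.

### 1.2 Synopsis

Section 2 fixes notation. Section 3 states the main result, and Section 4 contains its entire proof. Sections 5 and 6 treat state functors and monads, which supply the hypotheses of the main result.

### 1.3 Related work

**General constructions.** Finding a free algebra inside a product is Birkhoff's idea [Bir35], and it underlies Freyd's initial object theorem [ML98, Section V.6]. Related constructions include impredicative encodings of inductive types [AFS18] and initial algebras found inside a pre-fixed point [AMM21]. Our contribution is to apply this idea to modules over monads, by means of Lemma 8.

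**Syntax and monads.** Initiality for binding operations with substitution goes back to Fiore, Plotkin and Turi [FPT99], and its formulation with modules to Hirschowitz and Maggesi [HM07]. Lamiaux and Ahrens [LA25] give a recent proof, without equations or reductions, using strengths and heterogeneous substitution systems.

Theorems 57 and 107 of the thesis are joint work of Ahrens, Hirschowitz, Lafont and Maggesi [AHLM21; AHLM19]. Their proofs identify two terms when all models do, so the product of all models is implicit there. They first need the monad of terms, and must then push its structure down to the quotient. We restrict the structure of the product instead. In Section 6 we also use the familiar device of treating renaming before substitution, as in [AR99].

**Semantics.** The closest work is [AHLM20], the published counterpart of Chapter 5 of the thesis. Two traces of that chapter's proof remain in ours. Identity (1) below is the calculation behind its normalization of rules, and Adámek's chain [Adá74] survives as an increasing union of subsets.

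Hirschowitz, Hirschowitz and Lafont [HHL22] treat typed languages using locally finitely presentable categories. Their modules are finitary, and their reductions are initial over a fixed syntax. Here, as in the thesis, modules are arbitrary and morphisms of models may change the syntax.

## 2 Modules over monads

In this section, we recall the definitions in terms of elements and substitution.

### 2.1 Terminology and notations

Speaking of the category of all monads requires a convention on size, and we follow [ML98]. We fix a universe, call its elements *small* sets, and write $\mathsf{Set}$ for their category. The objects of any category form a set, possibly not small. The letters $X,Y$ denote small sets. Families of operations and of rules are small.

A **monad** $R$ consists of small sets $R(X)$, maps $\eta:X\to R(X)$, and elements $t\{\sigma\}\in R(Y)$ for $t\in R(X)$ and $\sigma:X\to R(Y)$, such that

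$$\eta(x)\{\sigma\}=\sigma(x),\qquad t\{\eta\}=t,\qquad t\{\sigma\}\{\rho\}=t\{x\mapsto\sigma(x)\{\rho\}\}.$$

A monad morphism $f$ preserves $\eta$ and satisfies $f(t\{\sigma\})=f(t)\{f\circ\sigma\}$. This defines the category $\mathsf{Mon}$. A **renaming** is a substitution $\eta\circ g$ with $g:X\to Y$.

An **$R$-module** $N$ consists of small sets $N(X)$ on which the substitutions $\sigma:X\to R(Y)$ act, subject to the last two laws above. If the sets $N(X)$ are not required to be small, we call $N$ a **large module**. A family of maps between modules is **linear** if it commutes with substitution. A **submodule** is a family of subsets stable under substitution. Modules over the identity monad $\mathsf{Id}$ are just endofunctors of $\mathsf{Set}$.

### 2.2 Derivation

For $\sigma:X\to R(Y)$ and $n\in\mathbb N$, define $\sigma^{(n)}:X+n\to R(Y+n)$ by

$$x\mapsto\sigma(x)\{\eta\circ\mathsf{inl}\}\quad(x\in X),\qquad i\mapsto\eta(\mathsf{inr}\,i)\quad(i\in n).$$

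The **derivative** $N^{(n)}$ of a possibly large module is $X\mapsto N(X+n)$, with $\sigma$ acting by $t\mapsto t\{\sigma^{(n)}\}$. For $t\in N(X+n)$ and $u:n\to R(Y)$ we have

$$t\{[\sigma,u]\}=t\{\sigma^{(n)}\}\{[\eta,u]\}.\tag{1}$$

Indeed, the composite substitution on the right sends $i\in n$ to $u(i)$, and sends $x\in X$ to $\sigma(x)\{\eta\circ\mathsf{inl}\}\{[\eta,u]\}=\sigma(x)$.

### 2.3 Varying the monad

**Definition 1** ([AHLM20, Section 2.2])**.** Let $\mathsf B$ be a category with a functor $b\mapsto R_b$ to $\mathsf{Mon}$. A **$\mathsf B$-module** $V$ assigns an $R_b$-module $V_b$ to each object $b$. To each $f:b\to b'$ it assigns, functorially, maps $V_b(X)\to V_{b'}(X)$, also written $f$, such that $f(v\{\sigma\})=f(v)\{f\circ\sigma\}$. A **morphism** $V\to W$ is a family of linear maps $V_b\to W_b$ commuting with all the maps $f$.

An example is $\Theta_b=R_b$. Finite products, small coproducts and derivatives of $\mathsf B$-modules are formed objectwise. For derivatives, this uses $f\circ\sigma^{(n)}=(f\circ\sigma)^{(n)}$.

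## 3 Operational monads and their signatures

In this section, we fix a category $\mathsf B$ as above, whose objects play the role of syntaxes. We also fix a $\mathsf B$-module $J$ of *judgments* "$s\rightsquigarrow t$". Remark 5 gives the two choices of $(\mathsf B,J)$ made in the thesis.

### 3.1 Reduction rules and their models

**Definition 2.** A **reduction rule** consists of a $\mathsf B$-module $V$ of metavariables and of morphisms

$$h_i:V\to J^{(n_i)}\quad(1\le i\le k),\qquad c:V\to J^{(n)},$$

called its hypotheses and its conclusion.

**Example 3.** Let $\mathsf B$ be the category of monads with application and abstraction, and let $J=\Theta\times\Theta$. Congruence for abstraction has $V=J^{(1)}$, the single hypothesis $\mathsf{id}:V\to J^{(1)}$, and the conclusion $\mathsf{abs}\times\mathsf{abs}:V\to J$.

**Definition 4.** A **model** of a family $\mathfrak R$ of rules consists of:

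- an object $b$ of $\mathsf B$;
- an $R_b$-module $D$ of reductions, with a linear map $\partial:D\to J_b$;
- for each rule, a linear map $\tau:\mathsf{Hyp}(D)\to D^{(n)}$ such that $\partial\,\tau(v,\vec d)=c(v)$, where

$$\mathsf{Hyp}(D)=\big\{(v,d^1,\dots,d^k)\in V_b\times D^{(n_1)}\times\dots\times D^{(n_k)}\ \big|\ \partial d^i=h_i(v)\text{ for all }i\big\}.$$

A **morphism of models** consists of $f:b\to b'$ and maps $\alpha:D(X)\to D'(X)$ such that

$$\alpha(d\{\sigma\})=\alpha(d)\{f\circ\sigma\},\qquad \partial'\alpha(d)=f(\partial d),\qquad \alpha\,\tau(v,\vec d)=\tau'(fv,\alpha\vec d).\tag{2}$$

**Remark 5.** The categories of models in the thesis are the following instances.

- For a reduction signature $(\Sigma,\mathfrak R)$ [Laf19, Definition 145], $\mathsf B$ is the category $\mathsf{Mon}^\Sigma$ of models of $\Sigma$, and $J=\Theta\times\Theta$.
- For an operational signature $(\mathbb S_1,\mathbb S_2,\Sigma,\mathfrak R)$ [Laf19, Definition 203], $\mathsf B$ is the product of the categories of models of $\Sigma$, $\mathbb S_1$ and $\mathbb S_2$, and $J_{(R,T_1,T_2)}=(T_1\cdot R)\times(T_2\cdot R)$.

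There, $D$ and $\partial$ are called $\mathsf{Red}$ and $\mathsf{red}$. The action of a rule is presented as a linear map over $V_b$ from $\mathsf{Hyp}(D)$ to $\{(v,d)\mid\partial d=c(v)\}$. Its first component is forced, and its second is our $\tau$.

### 3.2 The main result

**Theorem 6.** *If $\mathsf B$ has an initial object, then every family of reduction rules has an initial model, which lies over that object. In particular:*

1. *a reduction signature $(\Sigma,\mathfrak R)$ is effective whenever $\Sigma$ is;*
2. *an operational signature $(\mathbb S_1,\mathbb S_2,\Sigma,\mathfrak R)$ is effective whenever $\mathbb S_1$, $\mathbb S_2$ and $\Sigma$ are.*

The two items are Theorems 150 and 207 of [Laf19]. They follow from the first sentence by Remark 5, since a triple of initial objects is initial in a product of categories.

## 4 Proof of Theorem 6

### 4.1 Least closed submodules

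**Definition 7.** An **operation** on a large $R$-module $P$ is a linear map $\tau:H\to P^{(n)}$ defined on a submodule

$$H\subseteq V\times P^{(n_1)}\times\dots\times P^{(n_k)},$$

where $V$ is a (small) $R$-module. For a submodule $E\subseteq P$, let $H|E$ be the submodule $H\cap(V\times E^{(n_1)}\times\dots\times E^{(n_k)})$. We call $E$ **closed** under $\tau$ if $\tau(H|E)\subseteq E^{(n)}$.

**Lemma 8.** *Given a small family of operations on a large $R$-module $P$, there is a least submodule closed under all of them, and it is isomorphic to a small module.*

*Proof.* For a submodule $E$, let $E^+$ be the submodule generated by the values of the operations on $E$. Thus $E^+(Y)$ consists of the elements $\tau(a)\{\rho\}$, where $\tau:H\to P^{(n)}$ is in the family, $X$ is any small set, $a\in(H|E)(X)$ and $\rho:X+n\to R(Y)$. The assignment $E\mapsto E^+$ is monotone, and $E$ is closed exactly when $E^+\subseteq E$.

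Put $E_0=\emptyset$ and $E_{m+1}=E_m^+$. These submodules increase and lie in every closed submodule. Their union is closed, because finitely many of its elements always lie in a single $E_m$. So the union is the least closed submodule.

To bound its size, write $\rho=[\sigma,u]$. By (1) and the linearity of $\tau$,

$$\tau(a)\{\rho\}=\tau(a)\{\sigma^{(n)}\}\{[\eta,u]\}=\tau(a\{\sigma\})\{[\eta,u]\},$$

and $a\{\sigma\}\in(H|E)(Y)$. Hence the following map is onto:

$$\coprod_{\tau}\ (H|E)(Y)\times R(Y)^n\longrightarrow E^+(Y),\qquad(\tau,a,u)\mapsto\tau(a)\{[\eta,u]\}.\tag{3}$$

Call a family of surjections $C(X)\to E(X)$ from small sets a *listing* of $E$. A listing of $E$ gives one of $H|E$: take the tuples in $V(X)\times\prod_iC(X+n_i)$ whose image lies in $H(X)$. By (3), it then gives one of $E^+$. Recursion provides a listing of each $E_m$, and their disjoint union lists $\bigcup_mE_m$. Dividing each set of this listing by the kernel of its surjection gives the required small copy. ∎

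From now on we identify the least closed submodule with its small copy.

### 4.2 Effectivity

*Proof of Theorem 6.* Let $0$ be initial in $\mathsf B$. Let $M=(b_M,D_M,\partial_M,\tau_M)$ range over all models. For an element $z$ of $R_0$, $J_0$ or $V_0$, write $z_M$ for its image along the unique morphism $0\to b_M$, and likewise for substitutions.

**The product.** Put

$$P(X)=\Big\{\big(j,(d_M)_M\big)\in J_0(X)\times\prod_MD_M(X)\ \Big|\ \partial_Md_M=j_M\text{ for all }M\Big\}.$$

For such an element $p$, write $\partial p=j$ and $p_M=d_M$. For $\sigma:X\to R_0(Y)$, and for a rule with $a=(v,p^1,\dots,p^k)\in\mathsf{Hyp}(P)(X)$, define

$$p\{\sigma\}=\big(j\{\sigma\},\ (p_M\{\sigma_M\})_M\big),\qquad \tau(a)=\big(c(v),\ (\tau_M(a_M))_M\big),\tag{4}$$

where $a_M=(v_M,p^1_M,\dots,p^k_M)$. Here $a_M\in\mathsf{Hyp}(D_M)(X)$, because $\partial_Mp^i_M=h_i(v)_M=h_i(v_M)$. Both elements in (4) lie in $P$, because

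$$\partial_M(p_M\{\sigma_M\})=j_M\{\sigma_M\}=(j\{\sigma\})_M,\qquad \partial_M\tau_M(a_M)=c(v_M)=c(v)_M.$$

The module laws hold in $P$ since they hold in $J_0$ and in each $D_M$. Similarly, $\tau$ is linear since $c$ and each $\tau_M$ are. So $P$ satisfies Definition 4 over $0$, except for smallness, and each $\tau$ is an operation on $P$.

**The least submodel.** Let $D$ be the least closed submodule of $P$. By Lemma 8, it is a model over $0$.

For every model $M$, the morphism $0\to b_M$ and the projection $p\mapsto p_M$ form a morphism of models $D\to M$. Indeed, the three conditions (2) restate the definition of $P$ and the formulas (4).

Any two morphisms $D\to M$ have the same component $0\to b_M$. By (2), the elements of $D$ on which they agree form a closed submodule. This submodule is all of $D$, by minimality. Hence $D$ is initial. ∎

**Remark 9.** The listing in Lemma 8 consists of finite derivation trees. So a reduction in $D$ is such a tree, two trees being identified when they have the same judgment and the same value in every model.

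## 5 Specifying the state functors and the monad

In this section, we state the results that provide the initial object of $\mathsf B$.

### 5.1 2-signatures and their models

**Definition 10.** A **binding 2-signature for endofunctors** has two parts.

- A small set of symbols $o$, each with an endofunctor $V_o$ and a list $n_1,\dots,n_k$ of natural numbers. An *algebra* is an endofunctor $T$ with natural transformations $o:V_o\times T^{(n_1)}\times\dots\times T^{(n_k)}\to T$.
- A family of *equations*. Each consists of a functor $T\mapsto W_T$ from algebras to endofunctors, and two transformations $e_1,e_2:W_T\to T$ natural in the algebra $T$.

**Definition 11.** A **binding 2-signature for monads** has two parts.

- A small set of symbols $o$, each with a list $n_1,\dots,n_k$ of natural numbers. An *algebra* is a monad $R$ with linear maps $o:R^{(n_1)}\times\dots\times R^{(n_k)}\to R$.
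- A family of *equations*. Each is a pair of morphisms $e_1,e_2:W\to\Theta^{(n)}$ of modules over the category of algebras, in the sense of Definition 1.

In both cases, morphisms of algebras are the morphisms of endofunctors, or of monads, that commute with the symbols. The **models** form the full subcategory of algebras in which $e_1=e_2$ for each equation.

The algebraic 2-signatures of [Laf19, Definitions 106 and 217] are special cases. For endofunctors, the thesis restricts the shapes of $V_o$ and $W$. For monads, it requires $W$ to be *nice*, that is, to preserve pointwise surjections.

**Theorem 12.** *Every binding 2-signature, for endofunctors or for monads, is effective.*

We prove this in Section 6. With Theorem 6, it gives [Laf19, Corollary 220]:

**Corollary 13.** *An operational signature is effective whenever its signatures for the monad and the state functors are algebraic 2-signatures.*

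### 5.2 Presentable signatures

A model of a $\mathsf{Mon}$-module $\Sigma$ is a monad $R$ with a linear map $\Sigma_R\to R$, and morphisms of models commute with these maps. A $\mathsf{Mon}$-module is **algebraic** if it is a small coproduct of modules $\Theta^{(n_1)}\times\dots\times\Theta^{(n_k)}$. Its models are then the algebras of Definition 11. We call $\Sigma$ **presentable** if there is an epimorphism of $\mathsf{Mon}$-modules $\varphi:\Upsilon\to\Sigma$ with $\Upsilon$ algebraic.

The thesis leaves open whether its Theorem 57 follows from its Theorem 107 [Laf19, Section 4.4.2]. It does follow once niceness has been dropped.

**Corollary 14.** *Every presentable signature is effective.*

*Proof.* Glue two copies of $\Sigma$, pointwise, along the image of $\varphi$. The result is a $\mathsf{Mon}$-module, and the two injections agree after composition with $\varphi$. They are therefore equal, so $\varphi$ is pointwise surjective.

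Let $W=\{(a,a')\in\Upsilon\times\Upsilon\mid\varphi a=\varphi a'\}$. On models $(R,r)$ of $\Upsilon$, consider the equation $e_1,e_2:W\to\Theta$ given by $e_1(a,a')=r(a)$ and $e_2(a,a')=r(a')$. It holds exactly when $r=s\circ\varphi$ for some family of maps $s:\Sigma_R\to R$.

As $\varphi$ is surjective, $s$ is unique and linear, and a monad morphism commutes with the maps $s$ exactly when it commutes with the maps $r$. So $\Sigma$ has the same category of models, up to isomorphism, as $\Upsilon$ with this equation. Theorem 12 applies. ∎

## 6 Proof of Theorem 12

We treat both cases together.

**The product.** Let $P(X)=\prod_MM(X)$, where $M$ ranges over all models. Coordinatewise renaming makes $P$ a large module over $\mathsf{Id}$. The symbols $o$ act coordinatewise, as operations in the sense of Definition 7. In the case of monads we take $V=1$ for these, and add the operation $\eta:\mathsf{Id}\to P$, with $V=\mathsf{Id}$ and $k=0$.

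Let $I$ be the least closed submodule of $P$. It is small by Lemma 8. In the case of endofunctors, $I$ is already an algebra.

**Substitution (monads only).** For $t\in P(X)$ and $\sigma:X\to P(Y)$, put $t\{\sigma\}=(t_M\{\sigma_M\})_M$. The monad laws and the linearity of the symbols hold coordinatewise. It remains to see that substitution restricts to $I$. Let

$$E(X)=\big\{t\in P(X)\ \big|\ t\{\sigma\}\in I(Y)\text{ for all }Y\text{ and all }\sigma:X\to I(Y)\big\}.$$

The family $E$ is stable under renaming, since $t\{\eta\circ g\}\{\sigma\}=t\{\sigma\circ g\}$. It contains the variables, since $\eta(x)\{\sigma\}=\sigma(x)$.

If $\sigma$ takes values in $I$, then so does each $\sigma^{(n)}$, because $I$ contains the variables and is stable under renaming. Hence the identity

$$o(t^1,\dots,t^k)\{\sigma\}=o\big(t^1\{\sigma^{(n_1)}\},\dots,t^k\{\sigma^{(n_k)}\}\big)$$

shows that $E$ is closed under the symbols. By minimality, $I\subseteq E$. So $I$ is a monad, and an algebra.

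**Equations.** In both cases the projections $\pi_M:I\to M$ are morphisms of algebras. For any equation and any $w\in W_I(X)$, naturality gives

$$\pi_M(e_1w)=e_1(\pi_Mw)=e_2(\pi_Mw)=\pi_M(e_2w).$$

Thus $e_1w$ and $e_2w$ have the same coordinates, and $I$ is a model.

**Initiality.** The projection $\pi_M$ is a morphism to the model $M$. Any two morphisms $I\to M$ agree on a closed submodule of $I$, hence on all of $I$. ∎

## Conclusion

The initial models for reductions, state functors and monads all arise as least submodels of products. The product supplies the laws, minimality supplies uniqueness, and Lemma 8 supplies smallness. Since no structure is pushed along a quotient, nothing has to preserve epimorphisms. Since the product ranges over models with all underlying syntaxes, no change of base is needed.

The construction quantifies over all models, as do the quotients in [AHLM19; AHLM21], and is impredicative in that sense. Unlike those proofs, it has not been checked in a proof assistant.
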